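\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{No-arbitrage bounds given marginals for measurable payoffs:\\ duality and optimal hedges in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
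We study superhedging under volatility uncertainty when continuous price processes are traded dynamically and vanilla options are traded statically. For one maturity and any nonnegative Borel payoff, we prove that the superhedging cost is the value of the continuous martingale transport problem, and that a cheapest hedge exists when this value is finite. The payoff need not be semicontinuous, bounded or invariant under time change. The result holds for every integrable marginal on the line, and in higher dimension for marginals which do not charge the boundary of the convex hull of their support. Without this condition, we exhibit a duality gap in the plane. For finitely many maturities, we prove the duality for all bounded Borel payoffs, for arbitrary marginals in convex order on the line and under a nondegeneracy condition in higher dimension.
\end{abstract}

\section{Introduction}

Consider a market with zero interest rate in which some assets with continuous price process $X$ are traded dynamically. If all vanilla options of maturity $T$ are quoted, their prices determine the law $\mu$ of $X_T$ under any pricing measure. An exotic payoff $\xi$ then has two natural upper prices. One is the least cost $U^\mu(\xi)$ of a semi-static superhedge. The other is the largest expectation $S^\mu(\xi)$ of $\xi$ over continuous martingales with terminal law $\mu$. This paper asks whether they agree, and whether a cheapest superhedge exists.

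Hobson \cite{Hobson} answered these questions for lookback options by means of the Skorokhod embedding problem (SEP). Galichon, Henry-Labord\`ere and Touzi \cite{GHT} introduced a stochastic control formulation which does not require $\xi$ to be invariant under time change. In dimension one, they proved that
\begin{equation}\label{GHTformula}
U^\mu(\xi)=\inf_\lambda\sup_{\P}\big\{\mu(\lambda)+\E^\P[\xi-\lambda(X_T)]\big\}
\end{equation}
for uniformly continuous $\xi$ such that $\E^\P[\xi^+]$ is bounded over all their martingale measures, calibrated or not. They did not identify this value with that of the transport problem, nor prove in general that the infimum is attained.

Later work has removed some of these restrictions. Without static options, measurable claims were treated by Neufeld and Nutz \cite{NN}, Possama\"i, Royer and Touzi \cite{PRT} and Nutz \cite{Nutz}. With given marginals, Dolinsky and Soner \cite{DoSo} and Hou and Ob\l\'oj \cite{HO} proved pathwise dualities for uniformly continuous payoffs. Cheridito, Kiiski, Pr\"omel and Soner \cite{CKPS} reach Borel payoffs on $S$-closed sets of c\`adl\`ag paths, after replacing the set of semi-static gains by its Fatou closure. For payoffs invariant under time change, the duality was obtained under semicontinuity conditions by Beiglb\"ock, Cox and Huesmann \cite{BCH} and, with several marginals, by Guo, Tan and Touzi \cite{GTT}. In discrete time, a complete theory on the line is due to Beiglb\"ock, Nutz and Touzi \cite{BNT}; see \cite{NST,DeMarch,CLS} for several periods or assets.

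The closest result to ours is that of Beiglb\"ock, Nutz and Stebegg \cite{BNS}. They prove duality and dual attainment for the one-dimensional optimal SEP with one marginal and a nonnegative Borel reward. They leave the continuous-time martingale transport problem for future work. The embedding formulation does not see calendar time, so it excludes Asian, Parisian and discretely monitored contracts.

Our first main result, Theorem~\ref{thm-one}, gives $U^\mu(\xi)=S^\mu(\xi)$ and an optimal hedge for every nonnegative Borel payoff. The hedge consists of a $\mu$-integrable vanilla profile and an It\^o integral. Any dimension is allowed, subject to a boundary condition on $\mu$ which is automatic on the line. Our second main result, Theorem~\ref{thm-many}, extends the duality to finitely many maturities. Theorem~\ref{thm-gap} shows that the boundary condition cannot be dropped in dimension two. As in \cite{GHT}, hedging is understood in the quasi-sure sense and not path by path.

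The main obstacle is that the set of calibrated continuous martingales is not compact. The capacity argument of Kellerer \cite{Kellerer}, as used in \cite{BNT,BNS}, is therefore not directly available on the path space. We apply Choquet's theorem on the space of \emph{marginal laws} instead, in the spirit of Mokobodzki's separation theorem for measure-convex sets; see \cite{Tal}. This yields a duality with approximately calibrated models. We then show that such models can be calibrated exactly by changing their paths on an event of small probability. Continuity of the paths is essential here, because it allows a calibration error to be detected strictly before maturity.

Section~\ref{sec-main} states the results. Section~\ref{sec-look} applies them to derivatives of lookback type, Section~\ref{sec-gap} contains the counterexample, and Section~\ref{sec-proof} proves the duality.

\section{Model-free bounds for measurable derivatives}\label{sec-main}

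\subsection{The probabilistic setting}

Fix $X_0\in\R^d$. Let $\Omega$ be the space of continuous paths $[0,T]\to\R^d$ starting at $X_0$, with canonical process $X$ and canonical filtration $(\cF_t)$. We write $\cF_t^*$ for the universal completion of $\cF_t$, and $\cM$ for the set of all laws under which $X$ is a martingale. A function $\xi$ is upper semianalytic if all sets $\{\xi>c\}$ are analytic. Borel functions have this property.

Set $w(x):=1+|x|$ and $\|\nu\|_w:=|\nu|(w)$. All measures on $\R^d$ below integrate $w$. We write $\alpha\preceq\beta$ if $\alpha(\phi)\le\beta(\phi)$ for all Lipschitz convex $\phi$. A \emph{martingale kernel} is a Borel probability kernel $\kappa$ such that $\kappa(x,\cdot)$ has barycenter $x$. We use three classical facts.
\begin{itemize}
\item[(F1)] The barycenter of a probability carried by a Borel set $F\subset\R^k$ is a convex combination of $k+1$ points of $F$. In particular, conditional expectations preserve convex Borel sets.
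\item[(F2)] We have $\alpha\preceq\beta$ if and only if $\beta=\alpha\kappa$ for some martingale kernel $\kappa$ (Strassen \cite{Strassen}).
\item[(F3)] Let $\kappa$ be a martingale kernel and $W$ a scalar Brownian motion. Choose a Borel map $f$ with $f(x,W_1)\sim\kappa(x,\cdot)$. Then $M^x_u:=\E[f(x,W_1)\mid W_u]$, $u\in[0,1]$, is a continuous martingale from $x$ with terminal law $\kappa(x,\cdot)$, and it depends measurably on $x$. This construction goes back to Bass \cite{Bass}.
\end{itemize}

We are given dates $0=t_0<\dots<t_n=T$ and probabilities $\delta_{X_0}=\mu_0\preceq\mu_1\preceq\dots\preceq\mu_n$. Put $\mu:=(\mu_1,\dots,\mu_n)$ and
\[
\cM(\mu):=\{\P\in\cM: X_{t_i}\sim_\P\mu_i\text{ for all }i\},\qquad
S^\mu(\xi):=\sup_{\P\in\cM(\mu)}\E^\P[\xi].
\]
The set $\cM(\mu)$ is nonempty by (F2) and (F3).

For a probability $\beta$, let $D(\beta)$ be the relative interior of $\conv\supp\beta$. If $d=1$, we add to it those endpoints which are atoms of $\beta$. The condition $\beta(D(\beta))=1$ thus always holds on the line. It holds in every dimension if $\beta$ has a density.

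\begin{Definition}\label{def-reg}
A pair of probabilities $\alpha\preceq\beta$ is \emph{regular} if there are countably many disjoint Borel sets $I_j$, $j\ge1$, and locally compact convex sets $D_j\supset I_j$ with the following properties. Put $\Delta(x):=D_j$ for $x\in I_j$, and $\Delta(x):=\{x\}$ for $x\notin\bigcup_jI_j$.
\begin{itemize}
\item[(R1)] Every martingale kernel with $\alpha\kappa=\beta$ satisfies $\kappa(x,\Delta(x))=1$ for $\alpha$-a.e.\ $x$.
\item[(R2)] For each $j$ and each compact $C\subset D_j$, there is a constant $c$ such that every Lipschitz convex $\phi$ has an affine minorant $\ell$ with $\sup_C(\phi-\ell)\le c\,(\beta-\alpha)(\phi)$.
\end{itemize}
\end{Definition}

Condition (R2) is modeled on the one-dimensional compactness estimate of \cite{BNT}.

\begin{Lemma}\label{lem-reg}
{\rm(a)} If $d=1$, every pair $\alpha\preceq\beta$ is regular.

{\rm(b)} Let $d\ge2$ and $\beta(D(\beta))=1$. Suppose that $\beta=\alpha\kappa$ for a martingale kernel with $\supp\kappa(x,\cdot)=\supp\beta$ on a set of positive $\alpha$-measure. Then the pair is regular, with the single set $I_1=D_1=D(\beta)$.
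\end{Lemma}

\begin{proof}
(a) Let $h(y):=\int(z-y)^+(\beta-\alpha)(dz)$, and let $I_j$ be the components of the open set $\{h>0\}$. We use the decomposition of Beiglb\"ock and Juillet \cite{BJ}; see \cite[Proposition 2.3]{BNT}. There are measures $\beta_j$ carried by $\overline{I_j}$ such that every martingale kernel from $\alpha$ to $\beta$ sends $\alpha|_{I_j}$ to $\beta_j$, and is $\alpha$-a.e.\ the identity on $\{h=0\}$. Let $D_j$ be the union of $I_j$ and its endpoints charged by $\beta_j$. Then (R1) holds.

If the right endpoint $b$ belongs to $D_j$, then for $y<b$ close to $b$,
\[
h(y)\ge(b-y)\big(\beta_j(\{b\})-\alpha((y,b))\big)\ge\tfrac12(b-y)\beta_j(\{b\}).
\]
The same argument with puts applies at the left endpoint. Fix $a\in I_j$ and a compact $C\subset D_j$. Since $h$ is continuous and positive on $I_j$, there is $c$ such that $|x-y|\le c\,h(y)$ whenever $x\in C$ and $y$ lies between $a$ and $x$. If $\ell$ supports $\phi$ at $a$, it follows that $(\phi-\ell)(x)\le c\int h\,d\phi''=c\,(\beta-\alpha)(\phi)$ on $C$.

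(b) Property (R1) follows from $\beta(D(\beta))=1$ and (F1). We work in the affine hull of $\supp\beta$. A compact $C\subset D(\beta)$ lies in the interior of the convex hull of finitely many points $y_l\in\supp\beta$. Hence there are closed balls $B_l$ centered at $y_l$ such that $C\subset\conv\{z_l\}$ for any choice of $z_l\in B_l$. Choose $\delta>0$ so that $G:=\{x:\min_l\kappa(x,B_l)\ge\delta\}$ has positive $\alpha$-measure.

The function $J(x):=\kappa(x,\phi)-\phi(x)$ is nonnegative and $\alpha(J)=(\beta-\alpha)(\phi)$. So some $x\in G$ satisfies $J(x)\le(\beta-\alpha)(\phi)/\alpha(G)$. Let $\ell$ support $\phi$ at $x$, and let $z_l$ be the barycenter of $\kappa(x,\cdot)$ conditioned on $B_l$. By Jensen's inequality, $\sup_C(\phi-\ell)\le\max_l(\phi-\ell)(z_l)\le J(x)/\delta$.
\end{proof}

In particular, if $\beta(D(\beta))=1$, then $\delta_{X_0}\preceq\beta$ is regular with $\Delta(X_0)=D(\beta)$. We always make this choice for such a pair.

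\subsection{The semi-static superhedging problem}

Assume that each pair $\mu_{i-1}\preceq\mu_i$ is regular, and fix a corresponding map $\Delta_i$. Define
\[
\Omega^\mu:=\{\omega:\omega_t\in\Delta_i(\omega_{t_{i-1}})\text{ for all }t\in[t_{i-1},t_i]\text{ and all }i\},
\qquad \cP:=\{\P\in\cM:\P[\Omega^\mu]=1\}.
\]
The set $\Omega^\mu$ is Borel and stable under stopping of paths. By (R1) and Lemma~\ref{lem-conf}(a) below, $\cM(\mu)\subset\cP$.

Let $\Lambda^\mu$ be the set of $\lambda=(\lambda_1,\dots,\lambda_n)$ with $\lambda_i:\R^d\to[0,\infty]$ Borel and $\mu(\lambda):=\sum_i\mu_i(\lambda_i)<\infty$. We write
\[
\lambda(X):=\sum_i\lambda_i(X_{t_i}),\qquad \cP(\lambda):=\{\P\in\cP:\E^\P[\lambda(X)]<\infty\}.
\]
Let $\mathcal H(\lambda)$ be the set of $(\cF^*_t)$-predictable processes $H$ such that $\int H\cdot dX$ is defined and is a supermartingale under every $\P\in\cP(\lambda)$. The superhedging cost $U^\mu(\xi)$ is the infimum of all $Y_0\in\R$ for which there are $\lambda\in\Lambda^\mu$ and $H\in\mathcal H(\lambda)$ with
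\begin{equation}\label{hedge}
Y_0+\int_0^TH_t\cdot dX_t+\lambda(X)-\mu(\lambda)\ge\xi
\end{equation}
$\P$-a.s.\ for all $\P\in\cP(\lambda)$. Since $\cM(\mu)\subset\cP(\lambda)$, taking expectations gives
\begin{equation}\label{weak}
S^\mu(\xi)\le U^\mu(\xi).
\end{equation}

\begin{Remark}\label{rem-all}
Let $n=1$ and $\mu(D(\mu))=1$. We may set $\lambda=+\infty$ outside $D(\mu)$ at no cost. By Lemma~\ref{lem-conf}(a), $\cP(\lambda)$ then consists of \emph{all} continuous martingale laws under which $\lambda(X_T)$ is integrable. For $n\ge2$, some restriction such as $\Omega^\mu$ is needed already for payoffs $\xi=f(X_{t_1},X_{t_2})$; see \cite[Example 8.1]{BNT}.
\end{Remark}

\subsection{The main results}

\begin{Theorem}\label{thm-one}
Let $n=1$ and $\mu(D(\mu))=1$, which is automatic if $d=1$. For every upper semianalytic $\xi:\Omega\to[0,\infty]$,
\[
U^\mu(\xi)=\min_{\lambda\in\Lambda^\mu}\ \sup_{\P\in\cP(\lambda)}\big\{\mu(\lambda)+\E^\P[\xi-\lambda(X_T)]\big\}=S^\mu(\xi).
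\]
If this value is finite, there are $\lambda\in\Lambda^\mu$ and $H\in\mathcal H(\lambda)$ such that \eqref{hedge} holds with $Y_0=S^\mu(\xi)$, $\P$-a.s.\ for all $\P\in\cP(\lambda)$.
\end{Theorem}

In the next statement, $S^{\mu_n}$ denotes the bound obtained by prescribing only the law of $X_T$.

\begin{Theorem}\label{thm-many}
Let $n\ge1$ and let all pairs $\mu_{i-1}\preceq\mu_i$ be regular, which is automatic if $d=1$. Let $\xi:\Omega\to\R$ be upper semianalytic. Then $U^\mu(\xi)=S^\mu(\xi)$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\xi$ is bounded. In this case, profiles $\lambda_i$ of linear growth suffice.
\item[\rm(ii)] $\mu_n(D(\mu_n))=1$ and $S^{\mu_n}((|\xi|-k)^+)\to0$ as $k\to\infty$.
\end{itemize}
\end{Theorem}

Both theorems are proved in Section~\ref{sec-proof}.

\begin{Remark}
Theorem~\ref{thm-many} makes no claim of attainment. With two maturities on the line, integrable profiles need not attain the infimum, and they may leave a gap for unbounded payoffs; see \cite[Examples 8.4 and 8.5]{BNT}. Discontinuous profiles are needed even for one maturity, as an example in \cite[Section 2.3]{GTT} shows.
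\end{Remark}

\subsection{Relation to optimal transportation}

For bounded Borel $\xi$, Theorem~\ref{thm-many} also applies to $-\xi$. It identifies the subhedging cost with the transport value $\inf_{\P\in\cM(\mu)}\E^\P[\xi]$, which is the identity discussed in \cite[Section 2.5]{GHT}. The obstacle noted there is the semicontinuity of the transport value in $\mu$. Proposition~\ref{prop-cal} supplies such a property within $\cP$ for the norm $\|\cdot\|_w$, and Proposition~\ref{prop-pen} shows that this suffices.

\begin{Remark}
The class $\cP_\infty\subset\cM$ used in \cite{GHT} consists of laws of Brownian stochastic integrals with positive volatility, which obey Blumenthal's zero--one law. The hedge of Theorem~\ref{thm-one} is valid under all those which integrate $\lambda(X_T)$. On the pricing side, however, $\cM$ cannot be replaced by $\cP_\infty$. Related examples for the SEP appear in \cite{GTT,BNS}.

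Indeed, let $d=1$, $X_0=0$, $\mu=N(0,1)$, and let $B$ be the symmetric interval with $\mu(B)=\frac12$. Let $f_1,f_2$ be increasing maps sending the law of $W_T$ to $\mu(\cdot|B)$ and $\mu(\cdot|B^c)$. The laws $\P_i$ of $\E[f_i(W_T)|W_t]$ belong to $\cP_\infty$, and their initial volatilities $\sigma_i=\E[f_i(W_T)W_T]/T$ satisfy $\sigma_1<\sigma_2$. Put
\[
G:=\Big\{\lim_{t\downarrow0}\langle X\rangle_t/t=\sigma_1^2\Big\},\qquad \xi:=\one_G\one_B(X_T)+\one_{G^c}\one_{B^c}(X_T).
\]
Every calibrated element of $\cP_\infty$ gives $\xi$ the price $\frac12$. But $\xi=1$ under $\P_1$ and $\P_2$, whose average is calibrated. Hence any hedge valid under both costs at least $1$.
\end{Remark}

\section{Application to derivatives of lookback type}\label{sec-look}

Let $d=1$ and $X_T^*:=\max_{t\le T}X_t$. If $\beta$ has quantile function $q$, its Hardy--Littlewood transform $\beta^{\rm HL}$ is the image of Lebesgue measure on $(0,1)$ under $u\mapsto(1-u)^{-1}\int_u^1q$.

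\begin{Proposition}
Let $g\ge0$ be nondecreasing with $\mu_n^{\rm HL}(g)<\infty$, and let $\xi$ be Borel with $|\xi|\le g(X_T^*)$. Then $U^\mu(\xi)=S^\mu(\xi)$. If $n=1$ and $\xi\ge0$, a cheapest superhedge exists.
\end{Proposition}

\begin{proof}
By Blackwell and Dubins \cite{BD}, the maximum of a martingale with terminal law $\mu_n$ is stochastically dominated by $\mu_n^{\rm HL}$. Thus $S^{\mu_n}((|\xi|-k)^+)\le\mu_n^{\rm HL}((g-k)^+)$, which is finite and tends to $0$. Apply Theorems~\ref{thm-many}(ii) and~\ref{thm-one}.
\end{proof}

For $n=1$ and $\xi=g(X_T^*)$, the Az\'ema--Yor martingale \cite{AY} attains the Blackwell--Dubins bound, and we recover the known value $\mu^{\rm HL}(g)$ of \cite{Hobson} and \cite[Theorem 3.1]{GHT}. The new cases are payoffs such as
\[
g(X_T^*)\,\one\Big\{\int_0^T\one_{\{X_t\le K\}}dt\le c\Big\}
\qquad\text{or}\qquad
g\Big(\max_{t_1\le t\le T}X_t\Big)\,\one\Big\{\frac1T\int_0^TX_t\,dt\ge K\Big\},
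\]
which are discontinuous and depend on calendar time.

\section{A duality gap in dimension two}\label{sec-gap}

The condition $\mu(D(\mu))=1$ cannot be removed from Theorem~\ref{thm-one}, even if the hedge is only required to work under calibrated models.

\begin{Theorem}\label{thm-gap}
Let $d=2$, $n=1$ and $a\in(0,1)$. There are a compactly supported probability $\mu$, with barycenter $X_0$, and a Borel set $A\subset\Omega$ such that:
\begin{itemize}
\item[\rm(i)] $S^\mu(\one_A)\le a$;
\item[\rm(ii)] if $\lambda\in\mathbb L^1(\mu)$ and $H$ is a predictable process such that, under every $\P\in\cM(\mu)$, $\int H\cdot dX$ is a supermartingale and \eqref{hedge} holds for $\xi=\one_A$, then $Y_0\ge1-a$.
\end{itemize}
\end{Theorem}

\begin{proof}
Put $c_j:=(1,4^{-j})$ and
\[
\mu:=\Big(1-\frac a3\Big)\delta_0+a\sum_{j\ge1}4^{-j}\delta_{c_j},\qquad
\nu_k:=\delta_0+\sum_{j\ge k}4^{-j}\delta_{c_j}.
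\]
Let $p_k$ be the mass of $\nu_k$, and let $x_k$ be the barycenter of $\nu_k/p_k$. Then $p_k\to1$ and $x_k\to0$. Fix strictly increasing times $0<s_k\uparrow T$, and set
\[
A:=\{X_{s_k}=x_k\text{ for all sufficiently large }k\}.
\]

(1) The convex function $\phi_k(u,v):=(u-4^{k-1}v)^+$ vanishes at $0,c_1,\dots,c_{k-1}$, and agrees with a linear function on the atoms of $\nu_k$. Hence $\mu(\phi_k)=a\nu_k(\phi_k)=ap_k\phi_k(x_k)>0$. For $\P\in\cM(\mu)$, the inequalities of Markov and Jensen give $\P[X_{s_k}=x_k]\le ap_k$. Fatou's lemma yields (i).

(2) Let $b:=1-a$. Let $\chi_m$ be the signed measure on the affinely independent points $0,c_1,c_2$ which has the same mass and first moment as $b(\nu_m-\delta_0)$. Then $\chi_m\to0$, so $r_m:=\mu-b\delta_0-\chi_m$ is nonnegative for large $m$. The measure
\[
\mu^m:=b\nu_m+r_m=\mu+b(\nu_m-\delta_0)-\chi_m
\]
is a probability with barycenter $X_0$, and $\mu^m\le K\mu$ for some $K>1$. By dominated convergence, $\mu^m(\lambda)\to\mu(\lambda)$ for every $\lambda\in\mathbb L^1(\mu)$.

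Consider the following discrete martingale from $X_0$. At time $s_m$, it has law $bp_m\delta_{x_m}+r_m$. From $x_k$ at time $s_k$, it moves at time $s_{k+1}$ to $x_{k+1}$ with probability $p_{k+1}/p_k$, and to $c_k$ otherwise. The atoms of $\mu$ are absorbing. Interpolation by (F3) gives a bounded continuous martingale on $[0,T)$, which extends continuously to $T$. Its law $\P_m$ has terminal marginal $\mu^m$, and $\P_m[A]=b$.

(3) Choose $\P'\in\cM$ with terminal law $(K\mu-\mu^m)/(K-1)$. Then $\P:=K^{-1}\P_m+(1-K^{-1})\P'$ belongs to $\cM(\mu)$. Let $(Y_0,\lambda,H)$ be as in (ii). The negative part of $\int H\cdot dX$ is of class (D) under $\P$, hence also under $\P_m\le K\P$. The integral is a $\P_m$-local martingale, and therefore a $\P_m$-supermartingale. Taking $\P_m$-expectations in \eqref{hedge} gives $b\le Y_0+\mu^m(\lambda)-\mu(\lambda)$. Let $m\to\infty$.
\end{proof}

\section{Proof of the duality results}\label{sec-proof}

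We assume throughout that all pairs $\mu_{i-1}\preceq\mu_i$ are regular. We need four further published results.
\begin{itemize}
\item[(F4)] Nonnegative measurable functions $f_m$ on a finite measure space have forward convex combinations $\tilde f_m\in\conv\{f_m,f_{m+1},\dots\}$ which converge a.e.\ in $[0,\infty]$; see \cite[Lemma A1.1]{DeSc}.
\item[(F5)] If $\xi\ge0$ is upper semianalytic, so is $\P\mapsto\E^\P[\xi]$. An analytic subset of a product of Polish spaces has a universally measurable selector. The supremum of an upper semianalytic function over its sections is upper semianalytic, and has universally measurable $\varepsilon$-optimal selectors; see \cite[Propositions 7.47--7.50]{BS}.
\item[(F6)] Let $\Gamma$ be a monotone $[0,\infty]$-valued function on the subsets of a Polish space, continuous along increasing sequences. Suppose that for compact $L$, $\Gamma(L)$ is finite and equals the infimum of $\Gamma$ over open supersets of $L$. Then $\Gamma(A)=\sup\{\Gamma(L):L\subset A\text{ compact}\}$ for analytic $A$. This is Choquet's theorem; see \cite[Section 30]{Kechris}.
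\item[(F7)] On a filtered space, let $\mathcal Q$ be a nonempty set of local martingale measures for a continuous process $X$, which contains all equivalent local martingale measures of its elements. Let $Y$ be a c\`adl\`ag adapted process which is a local supermartingale under every $\Q\in\mathcal Q$. Then there is a predictable $H$ such that, under every $\Q\in\mathcal Q$, $H$ is $X$-integrable and $Y-\int H\cdot dX$ is nonincreasing; see \cite[Theorem 2.4 and Remark 2.5]{Nutz}.
\end{itemize}

\subsection{Duality with a penalized calibration constraint}

We measure the calibration error of $\P\in\cP$ by the convex functional
\[
e(\P):=\sum_{i=1}^n\big(\P\circ X_{t_i}^{-1}-\mu_i\big)^+(w).
\]
A related relaxation of the marginal constraints is used for classical transport in \cite{BLS}.

\begin{Proposition}\label{prop-pen}
For upper semianalytic $\xi:\Omega\to[0,1]$ and $K>0$,
\[
\inf_{\lambda\in\Lambda^\mu,\ \lambda_i\le Kw}\ \sup_{\P\in\cP}\big\{\mu(\lambda)+\E^\P[\xi-\lambda(X)]\big\}
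=\sup_{\P\in\cP}\big\{\E^\P[\xi]-Ke(\P)\big\}.
\]
\end{Proposition}

\begin{proof}
The inequality $\ge$ is immediate. Denote the right-hand side by $v_K$, and note that $v_K\ge S^\mu(\xi)\ge0$.

Let $E:=\{1,\dots,n\}\times\R^d$, and let $M_+(E)$ be the Polish space of finite measures on $E$ with the weak topology. Let $\nu_\P\in M_+(E)$ have components $Kw\cdot(\P\circ X_{t_i}^{-1})$, and let $\nu_0$ have components $Kw\cdot\mu_i$. For $B\subset M_+(E)\times\R$, define
\[
\Gamma(B):=0\vee\inf_h\sup_{(\nu,r)\in B}\{r+\nu_0(h)-\nu(h)\},
\]
where $h$ ranges over the Borel functions $E\to[0,1]$. Since $\cP$ is Borel, (F5) shows that the set
\[
A:=\{(\nu_\P,r):\P\in\cP,\ r<\E^\P[\xi]\}
\]
is analytic. Writing $\lambda_i=Kw\,h(i,\cdot)$, we see that it suffices to prove $\Gamma(A)\le v_K$.

(1) The function $\Gamma$ is monotone. Let $B_m\uparrow B$ with $g:=\sup_m\Gamma(B_m)<\infty$. Choose $h_m$ such that $r+\nu_0(h_m)-\nu(h_m)\le g+1/m$ on $B_m$. Forward convex combinations keep this property, so by (F4) we may assume that $h_m$ converges $\nu_0$-a.e. Put $h:=\limsup_mh_m$ everywhere. Then $\nu_0(h_m)\to\nu_0(h)$, and $\limsup_m\nu(h_m)\le\nu(h)$ for every finite measure $\nu$. Hence $\Gamma(B)\le g$.

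(2) Let $L$ be compact and nonempty. For a probability $\pi$ on $L$, denote its barycenter by $(\nu_\pi,r_\pi)$. For continuous $h$, the expression $r_\pi+\nu_0(h)-\nu_\pi(h)$ is continuous in $\pi$ and affine in each of $\pi$ and $h$. Since $\pi$ ranges over a compact convex set, the minimax theorem gives
\[
\inf_{h\in C(E,[0,1])}\max_{(\nu,r)\in L}\{r+\nu_0(h)-\nu(h)\}
=\max_\pi\{r_\pi-(\nu_\pi-\nu_0)^+(E)\}=:\Phi(L).
\]
No Borel $h$ gives a value below $\Phi(L)$, as one sees by integrating against $\pi$. Thus $\Gamma(L)=0\vee\Phi(L)<\infty$, and continuous $h$ suffice to compute it. For such $h$, the sets $\{(\nu,r):r+\nu_0(h)-\nu(h)<c\}$ are open. Therefore $\Gamma$ satisfies the hypotheses of (F6).

(3) Let $L\subset A$ be compact, and let $\pi$ be a probability on $L$. By (F5), we can select for $z=(\nu,r)\in L$, in a universally measurable way, a law $\P_z\in\cP$ with $\nu_{\P_z}=\nu$ and $\E^{\P_z}[\xi]>r$. The masses $\nu(E)$ are bounded on $L$, so $X_T$ is integrable under $\P:=\int\P_z\,\pi(dz)$. Hence $\P\in\cP$, $\nu_\P=\nu_\pi$, and
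\[
r_\pi-(\nu_\pi-\nu_0)^+(E)\le\E^\P[\xi]-Ke(\P)\le v_K.
\]
Thus $\Gamma(L)\le v_K$, and (F6) gives $\Gamma(A)\le v_K$.
\end{proof}

\subsection{Stopping and restarting a martingale}

Let $D\subset\R^d$ be locally compact and convex. Then $D=O\cap\overline D$ for some open set $O$. Given $s<t$, we attach to $D$ the objects
\begin{equation}\label{exhaust}
\begin{gathered}
O_k:=\{x:|x|<k,\ \operatorname{dist}(x,O^c)>1/k\},\qquad C_k:=\overline{O_k}\cap\overline D,\\
\theta_k:=\inf\{r\ge s:X_r\notin O_k\}\wedge t.
\end{gathered}
\end{equation}
The sets $C_k$ are compact and increase to $D$, and $\overline{O_k}\subset O_{k+1}$.

\begin{Lemma}\label{lem-conf}
Let $G\in\cF_s$.

{\rm(a)} If $\P\in\cM$ and $X_t\in D$ a.s.\ on $G$, then $X$ stays in $D$ during $[s,t]$ a.s.\ on $G$.

{\rm(b)} Let each $\P_m$ be as in {\rm(a)}, and suppose that $(\P_m\circ X_t^{-1}-\beta)^+(w)\to0$ for some probability $\beta$. Then $\lim_k\limsup_m\P_m[G,\,\theta_k<t]=0$.
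\end{Lemma}

\begin{proof}
(a) By optional sampling and (F1), $X_\theta\in D$ a.s.\ on $G$ for every stopping time $\theta$ with values in $[s,t]$. Taking deterministic times shows that the path stays in $\overline D$. Taking the exit time from $O$ shows that it stays in $O$.

(b) Otherwise there are $\delta>0$ and $m_k\to\infty$ with $\P_{m_k}[G,\theta_k<t]\ge\delta$. Under $\P_{m_k}[\,\cdot\,|G]$, the pairs $(X_{\theta_k},X_t)$ are one-step martingales, and they are uniformly integrable in $k$. A subsequence converges in law to a one-step martingale $(Z_1,Z_2)$. By the portmanteau theorem, for every $l$,
\[
\P[Z_2\notin C_l]\le\beta(D\setminus C_l)/\delta,\qquad \P[Z_1\notin O_l]\ge\delta.
\]
The first bound gives $Z_2\in D$ a.s., hence $Z_1\in D\subset\bigcup_lO_l$ a.s.\ by (F1). This contradicts the second.
\end{proof}

\begin{Lemma}\label{lem-restart}
Let $X$ have law $\P\in\cM$, and let $\cG_r:=\cF_r\vee\cG_0$ with $\cG_0$ independent of $X$. Let $s<t$.

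{\rm(a)} For $B\in\cG_t$, there is a stopping time $\sigma\in[s,t]$ with $B\subset\{\sigma<t\}$ a.s.\ and $\P[\sigma<t]\le2\P[B]$.

{\rm(b)} Let $\tau\le t$ be a stopping time, $\rho:=\P[\tau<t,X_\tau\in\cdot\,]$, and $\kappa$ a martingale kernel with $\rho\kappa(w)<\infty$. On an extension of the space, there is a continuous martingale $X'$ with the following properties. It equals $X$ on $[0,\tau]$, and on all of $[0,T]$ if $\tau=t$. If $\tau<t$, it is constant after $t$. Finally, $\P[\tau<t,X'_t\in\cdot\,]=\rho\kappa$.
\end{Lemma}

\begin{proof}
(a) Take $s<r_l\uparrow t$ strictly. By continuity of the paths, $\cG_t=\bigvee_l\cG_{r_l}$, so $\P[B|\cG_{r_l}]\to\one_B$ a.s. Let $\sigma$ be the first $r_l$ at which $\P[B|\cG_{r_l}]\ge\frac12$, and $\sigma:=t$ if there is none. Then $B\subset\{\sigma<t\}$ a.s., and $\P[B]=\sum_l\P[B,\sigma=r_l]\ge\frac12\P[\sigma<t]$.

(b) Take $M^x$ from (F3), with $W$ independent of $\cG_T$. On $\{\tau<t\}$, put $\hat\tau:=\tau$ and $u_r:=1\wedge\frac{(r-\tau)^+}{t-\tau}$. On $\{\tau=t\}$, put $\hat\tau:=T$ and $u_r:=0$. Define
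\[
X'_r:=X_{r\wedge\hat\tau}+\big(M^{X_\tau}_{u_r}-X_\tau\big).
\]
Both terms are adapted to $\cG_r\vee\sigma(W_{\cdot\wedge u_r})$. The first is a martingale conditionally on $W$. The second is integrable and is a martingale conditionally on $\cG_T$. Hence both are martingales in this filtration.
\end{proof}

We call $X'$ the process \emph{restarted at $\tau$ with $\kappa$}. The next lemma is a truncated form of Jensen's inequality.

\begin{Lemma}\label{lem-jensen}
For compact $C\subset D$, there are a compact $C'\subset D$ and a constant $c'$ with the following property. If $\psi:\R^d\to[0,\infty)$ is convex and $\pi$ is a probability on $D$ with barycenter $x\in C$, then
\[
\psi(x)\le\pi(\psi\wedge Lw),\qquad\text{where }L:=c'\sup_{C'}\psi.
\]
\end{Lemma}

\begin{proof}
Choose $r>0$ so small that $C':=\{y\in\overline D:\operatorname{dist}(y,C)\le r\}$ is contained in $O$. For $y\in D$, put $q(y):=1\vee(|y-x|/r)$ and $y':=x+(y-x)/q(y)\in C'$. Under $q\pi/\pi(q)$, the point $y'$ has mean $x$. Jensen's inequality therefore gives
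\[
\psi(x)\le\int\big[q(y)\psi(y')-(q(y)-1)\psi(x)\big]\pi(dy).
\]
The integrand is at most $\psi(y)$ by convexity. It is also at most $q(y)\sup_{C'}\psi$, and $q\le c'w$ for a constant $c'$ depending only on $C$ and $r$.
\end{proof}

\subsection{From approximate to exact calibration}

\begin{Proposition}\label{prop-cal}
Let $\xi:\Omega\to[0,1]$ be universally measurable, and let $\P_m\in\cP$ satisfy $e(\P_m)\to0$. Then $\liminf_m\E^{\P_m}[\xi]\le S^\mu(\xi)$.
\end{Proposition}

\begin{proof}
Let $v:=\liminf_m\E^{\P_m}[\xi]$. Call a sequence in $\cP$ an \emph{$i$-sequence} if its calibration errors tend to $0$, the lower limit of its expectations of $\xi$ is at least $v$, and its marginals at $t_0,\dots,t_i$ are exactly $\mu_0,\dots,\mu_i$. We are given a $0$-sequence, and an $n$-sequence proves the claim.

Let therefore $(\P_m)$ be an $(i-1)$-sequence. Write $s:=t_{i-1}$, $t:=t_i$, $\alpha:=\mu_{i-1}$, $\beta:=\mu_i$, and let $I_j,D_j$ be the sets attached to this pair. Fix $\eta\in(0,1)$. We shall construct $\Q\in\cP$ with the exact marginals $\mu_0,\dots,\mu_i$ and
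\begin{equation}\label{goal}
\E^\Q[\xi]\ge v-5\eta,\qquad e(\Q)\le\eta+n\,\varpi(4\eta),
\end{equation}
where $\varpi(\delta):=\sup\{\nu(w):0\le\nu\le\beta,\ \nu(\R^d)\le\delta\}$. Since $\varpi(0+)=0$, letting $\eta\to0$ then gives an $i$-sequence.

(1) \emph{Localization.} Let $O_k^j,C_k^j,\theta_k^j$ be the objects \eqref{exhaust} for $D_j$. By Lemma~\ref{lem-conf}(b), we can fix $N$ and then $k$ such that
\begin{equation}\label{loc}
\alpha\Big(\bigcup_{j>N}I_j\Big)+\sum_{j=1}^N\P[X_s\in I_j,\,\theta^j_k<t]\le\eta,\qquad e(\P)\le\eta,\qquad \E^\P[\xi]\ge v-\eta
\end{equation}
for $\P=\P_m$ and all large $m$. These bounds pass to convex combinations. Partition $\R^d$ into $A_0:=\R^d\setminus\bigcup_jI_j$, the sets $A_j:=I_j\cap O^j_k$ for $1\le j\le N$, and the remaining set $A_{N+1}$. Put
\[
\beta_j^\P:=\P[X_s\in A_j,\,X_t\in\cdot\,],\qquad 0\le j\le N+1.
\]

(2) \emph{Splitting the target.} Write $\beta_j^{\P_m}\wedge\beta=f_j^m\beta$ with $0\le f_j^m\le1$. Then $\|\beta_j^{\P_m}-f^m_j\beta\|_w\le e(\P_m)$. Apply (F4) to these finitely many sequences, and replace $(\P_m)$ by the corresponding convex combinations. By dominated convergence, $\beta_j^{\P_m}$ converges in $\|\cdot\|_w$ to a measure $\beta_j$. The limits satisfy
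\[
\sum_j\beta_j=\beta,\qquad \alpha|_{A_j}\preceq\beta_j,\qquad \beta_0=\alpha|_{A_0}.
\]
For a number $\varepsilon\in(0,\eta)$ to be chosen below, take $\P=\P_m$ satisfying \eqref{loc} and $\sum_j\|\beta_j^\P-\beta_j\|_w\le\varepsilon$.

(3) \emph{Stopping before the error occurs.} Let $\cG_0$ be generated by two independent uniform variables $Z,Z'$, independent of $X$. Let $p_j$ be the density of $\beta_j^\P\wedge\beta_j$ with respect to $\beta^\P_j$. The event
\[
B:=\bigcup_{j=1}^N\{X_s\in A_j,\ Z>p_j(X_t)\}
\]
has probability at most $\varepsilon$. Let $\sigma$ be given by Lemma~\ref{lem-restart}(a). Define the stopping time $\tau$ as $t$ on $\{X_s\in A_0\}$, as $\sigma\wedge\theta^j_k$ on $\{X_s\in A_j\}$ for $1\le j\le N$, and as $s$ on $\{X_s\in A_{N+1}\}$. Then $\P[\tau<t]\le\eta+2\varepsilon\le3\eta$. Put
\[
\gamma_j:=\P[X_s\in A_j,\,\tau=t,\,X_t\in\cdot\,],\qquad
\rho_j:=\P[X_s\in A_j,\,\tau<t,\,X_\tau\in\cdot\,],
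\]
and $\gamma:=\sum_j\gamma_j$, $\rho:=\sum_j\rho_j$.

For $j=0$ we have $\rho_0=\beta_0-\gamma_0=0$. For $j=N+1$ we have $\gamma_{N+1}=0$ and $\rho_{N+1}=\alpha|_{A_{N+1}}\preceq\beta_{N+1}$. For $1\le j\le N$, the choice of $\sigma$ gives $\gamma_j\le p_j\beta_j^\P\le\beta_j$, and $\rho_j$ is carried by $C^j_k$. By optional sampling, a martingale kernel carried by $D_j$ sends $\rho_j$ to $\beta_j^\P-\gamma_j$. In particular, $\rho_j$ and $\beta_j-\gamma_j$ have the same mass and first moment.

(4) \emph{Convex order.} Let $\phi$ be Lipschitz and convex, and let $1\le j\le N$. Take $C'$ from Lemma~\ref{lem-jensen} for $C=C_k^j$, take $\ell$ from (R2) for $C'$, and put $\psi:=\phi-\ell$. Then the number $L$ in that lemma is at most $c\,(\beta-\alpha)(\phi)$. The constant $c$ can be chosen independent of $j\le N$, and it does not depend on $\phi$, $\varepsilon$ or $\P$. We obtain
\[
\rho_j(\psi)\le(\beta_j^\P-\gamma_j)(\psi\wedge Lw)\le(\beta_j-\gamma_j)(\psi)+L\|\beta_j^\P-\beta_j\|_w.
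\]
By the equality of masses and first moments, $\psi$ may be replaced by $\phi$ in the two outer terms. Summing over $0\le j\le N+1$ gives
\[
\rho(\phi)\le(\beta-\gamma)(\phi)+c\varepsilon\,(\beta-\alpha)(\phi).
\]
Choose $\varepsilon$ so that $c\varepsilon\le\eta$. Multiply by $1-\eta$ and add $\eta\alpha(\phi)$. Since $(\beta-\alpha)(\phi)\ge0$, we get
\begin{equation}\label{order}
\eta\alpha+(1-\eta)\rho\ \preceq\ \beta-(1-\eta)\gamma,
\end{equation}
where the right-hand side is a nonnegative measure.

(5) \emph{Restarting.} Let $\tau':=s$ if $Z'\le\eta$, and $\tau':=\tau$ otherwise. Then $\P[\tau'<t]\le4\eta$. The distribution of $X_{\tau'}$ on $\{\tau'<t\}$ is the left-hand side of \eqref{order}, and that of $X_t$ on $\{\tau'=t\}$ is $(1-\eta)\gamma$. Restart $X$ at $\tau'$ with a kernel given by (F2) for \eqref{order}, and let $\Q$ be the resulting law.

Its marginals up to time $s$ are unchanged, and its marginal at $t$ is $\beta$. The constraints defining $\Omega^\mu$ hold on $[s,t]$ by (R1) and Lemma~\ref{lem-conf}(a). They hold on the other intervals because the path there is unchanged or constant. So $\Q\in\cP$. Each later marginal of $\Q$ is bounded by that of $\P$ plus a measure $\nu\le\beta$ of mass at most $4\eta$. Together with \eqref{loc} and $\P[\tau'<t]\le4\eta$, this proves \eqref{goal}.
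\end{proof}

Combining the two propositions, we obtain for every bounded upper semianalytic $\xi$
\begin{equation}\label{lagr}
S^\mu(\xi)=\inf_{\lambda\in\Lambda^\mu\text{ of linear growth}}\ \sup_{\P\in\cP}\big\{\mu(\lambda)+\E^\P[\xi-\lambda(X)]\big\}.
\end{equation}
Indeed, we may assume $0\le\xi\le1$. Denote the right-hand side by $R$, so that $R\ge S^\mu(\xi)\ge0$. For each integer $K$, Proposition~\ref{prop-pen} gives $\P_K\in\cP$ with $R\le\E^{\P_K}[\xi]-Ke(\P_K)+1/K$. Then $e(\P_K)\le2/K$, and Proposition~\ref{prop-cal} gives $R\le S^\mu(\xi)$.

\subsection{The optimal vanilla profile}

In this subsection, $n=1$, $D:=D(\mu)$ and $\mu(D)=1$. We use \eqref{exhaust} with $s=0$ and $t=T$.

\begin{Lemma}\label{lem-finite}
Let $F\subset D$ be Borel with $\mu(F)=1$, and let $C\subset D$ be compact. There are a finite set $F_0\subset F$ and a martingale kernel $\kappa^0$ with $\kappa^0(x,F_0)=1$ for all $x\in C$.
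\end{Lemma}

\begin{proof}
Since $\overline F\supset\supp\mu$, the convex sets $\conv F$ and $D$ have the same closure, hence the same relative interior. If $d=1$, the endpoints belonging to $D$ are atoms and lie in $F$. Thus $\conv F=D$. As $D$ is an interval or is relatively open, $C$ lies in a polytope contained in $D$. Hence $C\subset\conv F_0$ for a finite $F_0\subset F$. Take barycentric coordinates in a triangulation of $\conv F_0$.
\end{proof}

The next proof combines convex combinations of profiles with localization in $D$, as is done for the SEP in \cite{BNS}.

\begin{Proposition}\label{prop-static}
Let $\xi\ge0$ be upper semianalytic with $S^\mu(\xi)<\infty$. There is $\lambda\in\Lambda^\mu$ such that $\mu(\lambda)\le S^\mu(\xi)$ and $\E^\P[\xi]\le\E^\P[\lambda(X_T)]$ for all $\P\in\cP(\lambda)$.
\end{Proposition}

\begin{proof}
(1) By \eqref{lagr}, there are Borel functions $f_m$, bounded from below and of linear growth, such that
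\begin{equation}\label{fm}
\mu(f_m)\le S^\mu(\xi)+\tfrac1m,\qquad \E^\P[\xi\wedge m]\le\E^\P[f_m(X_T)]\quad\text{for all }\P\in\cP.
\end{equation}
Every finitely supported probability on $D$ with barycenter $X_0$ is the terminal law of some $\P\in\cP$. Hence the convex envelope of $f_m|_D$, which is finite, is nonnegative at $X_0$. As the barycenter of $\mu$, the point $X_0$ lies in the relative interior of $D$. So this envelope has a subgradient $p$ there, and $f_m(x)\ge p\cdot(x-X_0)$ on $D$. Subtracting this affine function preserves \eqref{fm}. We may thus assume $f_m\ge0$ on $D$.

Forward convex combinations also preserve \eqref{fm}, so we may assume that $f_m$ converges $\mu$-a.e. Put $\lambda:=\limsup_mf_m$ and $\bar\lambda:=\sup_mf_m$ on $D$, and set both equal to $+\infty$ elsewhere. Fatou's lemma gives $\mu(\lambda)\le S^\mu(\xi)$. The set $F:=\{\lambda<\infty\}=\{\bar\lambda<\infty\}$ therefore has full measure. By \eqref{fm} and the reverse Fatou lemma,
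\begin{equation}\label{dominated}
\E^{\P'}[\xi]\le\E^{\P'}[\lambda(X_T)]\qquad\text{for all }\P'\in\cP\text{ with }\E^{\P'}[\bar\lambda(X_T)]<\infty.
\end{equation}

(2) Let $\P\in\cP(\lambda)$, and let $k$ be so large that $X_0\in O_k$. Apply Lemma~\ref{lem-restart}(a) to $\{\bar\lambda(X_T)>k\}$ to get $\sigma_k$, and put $\tau_k:=\sigma_k\wedge\theta_k$. Almost surely, $X_T\in F$ and the path is a compact subset of $D$. Hence $\P[\tau_k<T]\to0$. The measure $\rho:=\P[\tau_k<T,X_{\tau_k}\in\cdot\,]$ is carried by $C_k$. Put
\[
g(x):=\E^\P[\lambda(X_T)\mid X_{\tau_k}=x,\ \tau_k<T].
\]
For $\rho$-a.e.\ $x$, the point $(x,g(x))$ is the barycenter of a probability on the graph of $\lambda|_F$. By (F1) and (F5), there is a martingale kernel $\kappa$ such that, $\rho$-a.e., $\kappa(x,\cdot)$ is carried by $d+2$ points of $F$ and $\kappa(x,\lambda)=g(x)$. In particular, the sets $G_l:=\{x:\kappa(x,\bar\lambda+w)\le l\}$ increase to a set of full $\rho$-measure.

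Take $F_0$ and $\kappa^0$ from Lemma~\ref{lem-finite} for $C=C_k$. Restart $X$ at $\tau_k$, using $\kappa$ on $G_l$ and $\kappa^0$ elsewhere. The resulting law $\P'$ belongs to $\cP$ by Lemma~\ref{lem-conf}(a). It integrates $\bar\lambda(X_T)$, because $\bar\lambda(X_T)\le k$ on $\{\tau_k=T\}$. Thus \eqref{dominated} gives
\[
\E^\P[\xi\one_{\{\tau_k=T\}}]\le\E^{\P'}[\xi]\le\E^{\P'}[\lambda(X_T)]\le\E^\P[\lambda(X_T)]+\rho(G_l^c)\max_{F_0}\lambda.
\]
Let $l\to\infty$, then $k\to\infty$, and use Fatou's lemma.
\end{proof}

\subsection{The dynamic hedge}

We follow the method of \cite{NvH,NN,Nutz}. The superhedging theorem of \cite{Nutz} requires $\sup_\P\E^\P|\xi-\lambda(X)|<\infty$, which fails here, so we add a localization.

\begin{Proposition}\label{prop-dyn}
Let $\xi\ge0$ be upper semianalytic, $\lambda\in\Lambda^\mu$ and $\zeta:=\xi-\lambda(X)$. Suppose that $v:=\sup_{\P\in\cP(\lambda)}\E^\P[\zeta]$ is finite. Assume that either {\rm(a)} $\lambda$ has linear growth, or {\rm(b)} $n=1$ and $\mu(D(\mu))=1$. Then some $H\in\mathcal H(\lambda)$ satisfies $v+\int_0^TH\cdot dX\ge\zeta$, $\P$-a.s.\ for all $\P\in\cP(\lambda)$.
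\end{Proposition}

\begin{proof}
(1) Let $\cP(t,\omega)$ be the set of laws carried by $\Omega^\mu$ under which $X=\omega$ on $[0,t]$, $X$ is a martingale on $[t,T]$, and $\lambda(X)$ is integrable. For fixed $t$, this family has a Borel graph and depends only on $\omega|_{[0,t]}$. By (F5),
\[
V_t(\omega):=\sup_{\P\in\cP(t,\omega)}\E^\P[\zeta]
\]
is $\cF^*_t$-measurable, with $\sup\emptyset:=-\infty$. Note that $V_0=v$.

Let $s\le t$ and $\P\in\cP(s,\bar\omega)$. Almost every regular conditional law of $\P$ given $\cF_t$ lies in the corresponding set $\cP(t,\omega)$. Hence $V_t\ge\E^\P[\zeta|\cF_t]$ a.s., and $V_t^-$ is integrable. By (F5), there is an $\cF_t$-measurable kernel such that, $\P$-a.s.,
\[
\P_\omega\in\cP(t,\omega),\qquad \E^{\P_\omega}[\zeta]\ge V_t(\omega)\wedge k-1/k.
\]
Continue $\P$ after time $t$ by this kernel on $G_l:=\{\omega:\E^{\P_\omega}[\lambda(X)+|X_T|]\le l\}$, and leave it unchanged elsewhere. The new law belongs to $\cP(s,\bar\omega)$, so
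\[
V_s(\bar\omega)\ge\E^\P[(V_t\wedge k-1/k)\one_{G_l}]-\E^\P[\lambda(X)\one_{G_l^c}].
\]
Letting $l$ and then $k$ tend to infinity gives $V_s(\bar\omega)\ge\E^\P[V_t]$. Applying this to conditional laws shows that $V$ is a supermartingale under every $\P\in\cP(\lambda)$.

For $t<T$, let $V_{t+}$ be the upper limit of $V_r$ as $r$ decreases strictly to $t$ along the rationals. Under each $\P\in\cP(\lambda)$, this is a.s.\ a c\`adl\`ag supermartingale on $[0,T)$ in the usual augmentation, and
\begin{equation}\label{bounds}
V_{t+}\ge\E^\P[\zeta|\cF_{t+}],\qquad V_{0+}\le v.
\end{equation}
For the second bound, let $G\in\cF_{0+}$ have positive probability. Then $\P[\,\cdot\,|G]\in\cP(\lambda)$, so $\E^\P[V_{0+}|G]\le v$.

(2) Let $\mathcal Q$ be the set of all local martingale laws carried by $\Omega^\mu$. Take the sets $O_k$ of \eqref{exhaust} for $D=\R^d$ in case (a), and for $D=D(\mu)$ in case (b). For $k$ so large that $X_0\in O_k$, put
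\[
\vartheta_k:=\inf\{t:X_t\notin O_k\}\wedge\frac{kT}{k+1}.
\]
These times increase strictly, and they tend to $T$ on $\Omega^\mu$.

Every $\Q\in\mathcal Q$ agrees on $\cF_{\vartheta_{k+1}}$ with some $\P\in\cP(\lambda)$. In case (a), take the law of $X$ stopped at $\vartheta_{k+1}$. In case (b), restart this stopped process at $\vartheta_{k+1}$ with the kernel of Lemma~\ref{lem-finite} for $F=D\cap\{\lambda<\infty\}$ and $C=C_{k+1}$. The process $(V_{t+})$ stopped at $\vartheta_k$ depends only on the path up to $\vartheta_{k+1}$. It is therefore a.s.\ a c\`adl\`ag supermartingale under $\Q$ as well.

Add the $\mathcal Q$-polar sets to $(\cF_t^*)$, take the right limit of this filtration, and set $(V_{t+})$ equal to zero on the polar set where it is not real-valued and c\`adl\`ag. Apply (F7) to each stopped process, and patch the integrands over the successive intervals between $0$ and the times $\vartheta_k$. By the monotone class theorem, the resulting process $H$ may be chosen $(\cF^*_t)$-predictable after a change on a polar set.

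(3) Let $\P\in\cP(\lambda)\subset\mathcal Q$. By \eqref{bounds},
\[
v+\int_0^tH\cdot dX\ge V_{t+}\ge\E^\P[\zeta|\cF_{t+}],\qquad t<T.
\]
Here $\zeta$ is integrable. The right-hand side tends to $\zeta$ as $t\uparrow T$, because $\cF_{T-}=\cF_T$. Thus the continuous local martingale $\int H\cdot dX$ has paths bounded from below on $[0,T)$. By the Dambis--Dubins--Schwarz theorem, its quadratic variation stays finite, so it extends to $[0,T]$. It dominates a martingale and is therefore a supermartingale. Letting $t\uparrow T$ completes the proof.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
The first two quantities in the statement are at least $S^\mu(\xi)$, by \eqref{weak} and the inclusion $\cM(\mu)\subset\cP(\lambda)$. We may thus assume $S^\mu(\xi)<\infty$. The profile $\lambda$ of Proposition~\ref{prop-static} satisfies $\mu(\lambda)\le S^\mu(\xi)$ and $v:=\sup_{\cP(\lambda)}\E^\P[\xi-\lambda(X_T)]\le0$, so it attains the minimum. Proposition~\ref{prop-dyn}(b) gives \eqref{hedge} with $Y_0=v+\mu(\lambda)=S^\mu(\xi)$.
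\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-many}]
(i) After adding a constant, we may assume $\xi\ge0$. For $\lambda$ of linear growth, $\cP(\lambda)=\cP$. The claim follows from \eqref{weak}, \eqref{lagr} and Proposition~\ref{prop-dyn}(a).

(ii) Put $\xi_k:=(-k)\vee(\xi\wedge k)$ and $\varepsilon_k:=S^{\mu_n}((|\xi|-k)^+)$. Then $\xi\le\xi_k+(\xi-k)^+$, and both terms are upper semianalytic. Hedge the first by (i). Hedge the second by Theorem~\ref{thm-one} for the single marginal $\mu_n$, with a profile equal to $+\infty$ outside $D(\mu_n)$. By Remark~\ref{rem-all}, the sum of the two strategies is an admissible superhedge of $\xi$. Hence
\[
U^\mu(\xi)\le S^\mu(\xi_k)+\varepsilon_k\le S^\mu(\xi)+2\varepsilon_k.
\]
Let $k\to\infty$ and use \eqref{weak}.
\end{proof}

\end{document}
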